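\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,slashed}
\usepackage{cite}
\usepackage[margin=0.85in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cd}{\!\cdot\!}

\title{Scalar Form Factor versus Gluon $D$-Term in Near-Threshold $J/\psi$ Production:\\
Exact Degeneracy for Real Photons, Separation with Virtual Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Integrated near-threshold $J/\psi$ photoproduction data do not isolate the scalar gluonic form factor $G_S(t)$, and differential and polarization measurements have been proposed as the remedy. We show that no real-photon observable can isolate it. To all orders in the OPE, $G_S$ and the twist-two $D$-terms enter every helicity amplitude through one function of $t$. We then compute their relative weight from the tree-level heavy-quark vertex. In the leading-moment approximation, photoproduction measures $D_g+16\pi M_NG_S/(\beta_0\alpha_sM_\psi^2)$ in place of $D_g$. The added term is about $+1.5$ at $t=0$, comparable in size to $D_g$. Virtual photons remove the degeneracy. In the same approximation, two polarization-resolved cross sections on an unpolarized target determine $G_S$ and $D_g$ at each $t$ with no assumed profile. At tree level, one longitudinal--transverse combination of amplitudes cancels the conserved tensor kernel for all moments and retains the scalar.
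\end{abstract}

\section*{1.\ Motivation and setup}

Measurements of $\gamma p\to J/\psi\,p$ near threshold~\cite{GlueX,Duran,CLAS} are interpreted through the scalar form factor of the trace anomaly~\cite{Kharzeev}, through twist-two gluon form factors~\cite{GJL,GYZ}, or through both~\cite{HY}. Syamtomov~\cite{S1} found that a scalar term fitted to the integrated cross section disappears when the non-forward twist-two profile is changed, and proposed $d\sigma/dt$ as the discriminant. He later observed~\cite{S2} that a phenomenological scalar term and the $D$-term have the same nucleon Dirac structure, so that fits to unpolarized differential data depend on the $(t,\xi)$ profiles assigned to them. That work turned to phase-sensitive observables and left the photon--$J/\psi$ helicity matching open. Polarization has also been studied with holographic couplings that project out the $D$-term~\cite{S3}. For $Q^2\gg M_\psi^2$, Boussarie and Hatta~\cite{BH} estimated both contributions from a current correlator, with an undetermined normalization and with gauge invariance restored by hand.

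Three questions remain. Can any real-photon measurement isolate $G_S$? With what coefficient does it enter? Which measurement does isolate it? We answer the first to all orders and the other two at tree level.

Consider $\gamma^{(*)}(q,\epsilon)+N(p)\to J/\psi(k,e)+N(p')$, with the complex conjugation of $e$ left implicit. Define
\begin{gather}
 \Delta=q-k,\quad t=\Delta^2,\quad P=\tfrac12(p+p'),\quad q^2=-Q^2,\quad h=M_\psi^2+Q^2,\quad
 \lambda=(k\cd q)^2-q^2M_\psi^2,\nonumber\\
 f^{\mu\nu}=q^\mu\epsilon^\nu-q^\nu\epsilon^\mu,\qquad V^{\mu\nu}=k^\mu e^\nu-k^\nu e^\mu,\qquad
 S=\tfrac12 f\cd V=(k\cd q)(\epsilon\cd e)-(k\cd\epsilon)(q\cd e).
\end{gather}
Here $X\cd Y=X_{\mu\nu}Y^{\mu\nu}$, juxtaposition denotes the matrix product, and the metric is $(+,-,-,-)$. Note that $\lambda=(k\cd\Delta)^2-tM_\psi^2>0$ for $t<0$. We assume an operator product expansion (OPE),
\begin{equation}
 \cM=\sum_O C_O^{\mu_1\dots\mu_n}(q,k;\epsilon,e)\,\langle p'|O_{\mu_1\dots\mu_n}|p\rangle ,
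 \label{eq:ope}
\end{equation}
with covariant, parity-conserving coefficients that do not depend on the target. Total derivatives are absorbed into the coefficients.

The scalar form factor is defined by
\begin{equation}
 \langle p'|\frac{\beta(g)}{2g}\,G^2|p\rangle=G_S(t)\,\bar uu .
 \quad\text{At one loop,}\quad
 \langle p'|G^2|p\rangle=-\kappa\,G_S(t)\,\bar uu,\qquad \kappa=\frac{8\pi}{\beta_0\alpha_s},
 \label{eq:GS}
\end{equation}
where $G^2=G^a_{\mu\nu}G^{a\mu\nu}$ and $\bar uu=\bar u(p')u(p)$. After use of the Gordon identity, the traceless quark and gluon energy--momentum tensors ($a=q,g$) have the matrix elements
\begin{equation}
 \langle p'|T_a^{\mu\nu}|p\rangle=\bar u\Big[(A_a+B_a)\gamma^{(\mu}P^{\nu)}-B_a\frac{P^\mu P^\nu}{M_N}-\frac{E_a}{4}g^{\mu\nu}
 +\frac{D_a}{4M_N}\Big(\Delta^\mu\Delta^\nu-\frac t4g^{\mu\nu}\Big)\Big]u ,
 \label{eq:T}
\end{equation}
with $E_a=M_NA_a+tB_a/(4M_N)$. The trace identity reads
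\begin{equation}
 G_S+G_\sigma=\Theta_q+\Theta_g,\qquad \Theta_a=E_a-\frac{3tD_a}{4M_N},
 \label{eq:trace}
\end{equation}
where $G_\sigma$ is the form factor of the quark-mass term. Every twist-two operator of even spin $n$ has a similar $D$-term~\cite{PW}, namely $D^a_n(t)\,\bar uu\,(\Delta^{\mu_1}\cdots\Delta^{\mu_n}-\text{traces})/(4M_N)$, with $D_2^a=D_a$.

\section*{2.\ Real-photon diagnostic}

The argument combines two familiar facts. A real photon and a vector meson couple to a scalar in only one way, and a $D$-term acts as an energy-independent spin-zero exchange~\cite{PW,DI}.

\medskip\noindent\textbf{Result 1 (exact degeneracy).} \emph{For $Q^2=0$, at all energies, for all polarizations and to all orders in Eq.~\eqref{eq:ope},}
\begin{equation}
 \cM=\cM_{\rm rest}+S\,\bar uu\;\Sigma(t),\qquad
 \Sigma(t)=C_S(t)\,G_S(t)+\frac1{4M_N}\sum_{a,n}d^a_n(t)\,D^a_n(t),
 \label{eq:Sigma}
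\end{equation}
\emph{where $C_S$ and $d_n^a$ are Wilson coefficients and $\cM_{\rm rest}$ contains neither $G_S$ nor any $D_n^a$.}

\medskip\noindent\emph{Derivation.} Replace $\epsilon$ by $\epsilon-q\,(k\cd\epsilon)/(k\cd q)$ in every coefficient. This is allowed because $k\cd q=(M_\psi^2-t)/2>0$. The Ward identity leaves the sum unchanged, and each coefficient is now gauge invariant separately.

Contract the spin-$n$ coefficient with $\Delta\cdots\Delta-\text{traces}$. Since $\Delta=q-k$, the result is a parity-even scalar built from $q,k,\epsilon,e$ alone and bilinear in $\epsilon,e$. The coefficient of $G^2$ has the same properties. With $q\cd\epsilon=k\cd e=0$, any such scalar equals $c_1(t)\,\epsilon\cd e+c_2(t)(k\cd\epsilon)(q\cd e)$. It must vanish for $\epsilon=q$, so $c_1=-c_2\,k\cd q$ and the scalar is a multiple of $S$. The nucleon factor is $\bar uu$ in every case. \hfill$\square$

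\medskip
Any change that preserves $\Sigma(t)$ therefore preserves every complex helicity amplitude. It cannot be detected in $d\sigma/dt$, in spin-density matrix elements, in beam, target or recoil asymmetries, or in interference with the Bethe--Heitler process. This remains true if a fixed non-OPE amplitude is added, or if the amplitude is dressed by a fixed single- or coupled-channel rescattering operator.

One might hope that the trace identity, which ties $G_S$ to the $D$-terms, closes the gap. Write $d_a=d_2^a$ and hold everything fixed except $C_S$, $G_S$, $D_g$ and $D_q$. A second pair $(\hat C_S,\hat G_S)$ gives the same amplitudes and obeys Eq.~\eqref{eq:trace} if and only if
\begin{equation}
 d_g\,\delta D_g+d_q\,\delta D_q=-4M_N(\hat C_S\hat G_S-C_SG_S),\qquad
 \delta D_g+\delta D_q=-\frac{4M_N}{3t}(\hat G_S-G_S).
 \label{eq:system}
\end{equation}
At leading order $d_q=0$ and $d_g\neq0$ (Sec.~3). In the next-to-leading-order kernel of Ref.~\cite{GYZ} the two have opposite signs. We therefore take $d_g\ne0$ and $d_g\neq d_q$. There are three cases.

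\begin{description}
\item[Quark $D$-term unknown.] The system has a solution for every $\hat C_S$ and every $\hat G_S$ with $\hat G_S(0)=G_S(0)$, and the solution is regular at $t=0$. The shape of $G_S$, including its radius, is unconstrained even if $C_S$ is known.
\item[Quark form factors known, $C_S$ fitted.] With $\delta D_q=0$ the solution is
\begin{equation}
 \delta D_g=-\frac{4M_N(\hat C_S-C_S)\,G_S}{d_g-3t\hat C_S},\qquad \hat G_S=G_S-\frac{3t\,\delta D_g}{4M_N}.
 \label{eq:family}
\end{equation}
In particular, $\hat C_S=0$ always reproduces the data exactly.
\item[Quark form factors and $C_S$ known.] Equation~\eqref{eq:family} gives $\delta D_g=0$ wherever $d_g\neq3tC_S$. Only in this case does $\Sigma$ fix $G_S$, and the higher $D$-terms must still be supplied.
\end{description}

These shifts change no parton distribution and neither the momentum nor the spin sum rule. In the conformal operator basis they change one Gegenbauer coefficient of each $D$-term. They thus respect polynomiality and leave the generalized parton distributions (GPDs) unchanged at $|x|>\xi$.

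\section*{3.\ Two-gluon kernel}

The third case needs the ratio $C_S/d_g$, which we now compute. The tree amplitude for a ${}^3S_1$ state and three vector bosons is long known~\cite{OP,BJ,KKKS}. We derive it in a form from which the operator coefficients can be read off at any $t$ and $Q^2$. For antisymmetric tensors $X,Y$ define
\begin{equation}
 T(X,Y)=\tfrac12(XY+YX)-\tfrac14\,g\tr(XY),
\end{equation}
so that $T(G,G)$ is the classical gluon energy--momentum tensor. A tilde denotes the dual tensor.

\medskip\noindent\textbf{Result 2 (kernel).} \emph{At leading order in $\alpha_s$ and in the heavy-quark velocity, the amplitude for a photon of any virtuality and two on-shell gluons, with incoming momenta $k_{1,2}$ and field strengths $G_{1,2}$, is a constant times}
\begin{equation}
 \frac{8\,T(G_1,G_2)^{\mu\nu}H_{\mu\nu}+(G_1\cd G_2)(f\cd V)+(G_1\cd\tilde G_2)(f\cd\tilde V)}{(h-t)(h+t)^2\,(1-w^2)},
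 \qquad w=\frac{k\cd(k_1-k_2)}{k\cd(k_1+k_2)},
 \label{eq:kernel}
\end{equation}
\emph{where $H_{\mu\nu}=(fV)_{\mu\nu}+e_\mu j_\nu$ and $j^\nu=q_\mu f^{\mu\nu}$.}

\medskip\noindent\emph{Derivation.} Put $k_3=q$, $F_i=k_i\wedge\epsilon_i$ and $N_i=k_i^2-k\cd k_i$, so that $F_{1,2}=G_{1,2}$ and $F_3=f$. Each heavy quark has mass $m=M_\psi/2$ and momentum $k/2$. The colour-singlet projection gives all six orderings the same colour factor and removes the three-gluon vertex. The amplitude is proportional to
\begin{equation}
 \mathcal A=\sum_{(abc)}\frac{\Tr\big[\slashed e(\tfrac12\slashed k+m)\,\slashed\epsilon_c(\tfrac12\slashed k-\slashed k_c+m)\,\slashed\epsilon_b\,(\slashed k_a-\tfrac12\slashed k+m)\slashed\epsilon_a\big]}{m\,N_aN_c}.
\end{equation}
The sum is gauge invariant in each leg, so we may choose $k\cd\epsilon_i=0$. The Dirac equation then removes $\pm\frac12\slashed k+m$ from both propagators, and only the mass term of the projector survives the trace. Write $\slashed F=\frac12F_{\mu\nu}\gamma^\mu\gamma^\nu$ and $z_i=k_i\cd\epsilon_i$, with $z_1=z_2=0$. Since $\slashed k_i\slashed\epsilon_i=\slashed F_i+z_i$,
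\begin{equation}
 N_1N_2N_3\,\mathcal A=\sum_{(abc)}\Tr\big[\slashed e(\slashed F_c-z_c)\slashed\chi_b(\slashed F_a+z_a)\big],
 \qquad \chi_b=N_b\epsilon_b=F_bk+k_b^2\epsilon_b .
\end{equation}
The required traces are
\begin{equation}
 \Tr[\slashed e\slashed X\slashed\chi\slashed Y]=-8\,e\,T(X,Y)\chi,\qquad
 \Tr[\slashed e\slashed X\slashed\chi]=-\Tr[\slashed e\slashed\chi\slashed X]=4\,eX\chi .
\end{equation}
The terms linear in $z_3$ add up to $8z_3\,e(G_1G_2+G_2G_1)k=16z_3\,eT_{12}k$, where $T_{12}=T(G_1,G_2)$. Hence
\begin{equation}
 N_1N_2N_3\,\mathcal A=-16\big[eRk+eT_{12}(q^2\epsilon-z_3k)\big],\qquad R=\sum_{\rm cyclic}T(F_a,F_c)F_b .
 \label{eq:step}
\end{equation}
Now $q^2\epsilon-z_3k=j-z_3(k_1+k_2)$, and $T_{12}(k_1+k_2)=0$ for free gluons. The second term in brackets is therefore $eT_{12}j$. The matrix $R$ is the symmetric trilinear form of $F^3-\frac14F\tr F^2$. It is thus antisymmetric, and $eRk=\frac12\tr(RV)$.

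To evaluate this trace, split each tensor into self-dual and anti-self-dual parts. Opposite parts commute, $T(X,Y)=X_+Y_-+Y_+X_-$, and $\tr(X_+Y_-Z_+W_-)=\frac14\tr(X_+Z_+)\tr(Y_-W_-)$. It follows that
\begin{equation}
 \tr[T(X,Y)ZW]=\tfrac14\big([XZ|YW]+[XW|YZ]\big),
\end{equation}
where
\begin{equation}
 [XZ|YW]=\sum_\pm\tr(X_\pm Z_\pm)\tr(Y_\mp W_\mp)=\tfrac12\big[(X\cd Z)(Y\cd W)+(X\cd\tilde Z)(Y\cd\tilde W)\big].
\end{equation}
Applying this to the three terms of $R$ gives
\begin{equation}
 \tr(RV)=\tfrac12\sum_{\rm cyclic}[F_aF_b|F_cV]=2\tr(T_{12}fV)+\tfrac12[G_1G_2|fV].
 \label{eq:RV}
\end{equation}
Equation~\eqref{eq:step} now equals $-2$ times the numerator of Eq.~\eqref{eq:kernel}. Finally, $N_3=-(h-t)/2$ and $N_1N_2=(h+t)^2(1-w^2)/16$. \hfill$\square$

\medskip
As a check, take three on-shell bosons. Each term of the cyclic sum in Eq.~\eqref{eq:RV} then feeds its own helicity configurations, with squared modulus proportional to $(k_a\cd k_b)^2(k\cd k_c)^2$. With $x_i=2k\cd k_i/M_\psi^2$ this gives $\sum_{\rm cyclic}[(1-x_c)/(x_ax_b)]^2$, the Ore--Powell distribution~\cite{OP}. For collinear gluons $w=x/\xi$, and $1/(1-w^2)$ is the leading-order GPD kernel~\cite{ISSK,GJL}.

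The three numerator terms in Eq.~\eqref{eq:kernel} are the two-gluon matrix elements of $T_g^{\mu\nu}$, $G^2$ and $G\tilde G$, with a common normalization. Powers of $w$ correspond to covariant derivatives between the two fields. For $-h<t<0$ the nucleon amplitude is therefore
\begin{equation}
 \cM=\cN(t,Q^2)\,\big[\,8H_{\mu\nu}\cT^{\mu\nu}+2S\,\cG+(f\cd\tilde V)\,\tilde\cG\,\big].
 \label{eq:amp}
\end{equation}
Here $\cT$, $\cG$ and $\tilde\cG$ are the nucleon matrix elements of the three operators weighted with $1+w^2+w^4+\cdots$, and $\cN$ is common to all polarizations. We omit operators whose two-gluon matrix elements vanish on shell, that is, quark--gluon and multi-gluon operators. The \emph{leading-moment approximation} keeps the $w^0$ term, as in Ref.~\cite{GJL}. Then $\cT$ is given by Eq.~\eqref{eq:T} and $\cG=-\kappa G_S\bar uu$.

For a real photon $j=0$, $\Delta H\Delta=-\frac12(M_\psi^2+t)S$ and $\tr H=-2S$. Thus $\Delta H\Delta-\frac t4\tr H=-\frac12M_\psi^2S$, which gives $d_g=-4M_\psi^2\cN$, $d_q=0$ and $C_S=-2\kappa\cN$. In the leading-moment approximation every real-photon observable depends on $D_g$ and $G_S$ only through
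\begin{equation}
 \boxed{\;D_g^{\rm eff}(t)=D_g(t)+\frac{16\pi}{\beta_0\alpha_s}\,\frac{M_N\,G_S(t)}{M_\psi^2}\;}
 \label{eq:Deff}
\end{equation}
The coefficient $d_g$ does not vanish at $t=0$. This point is not the forward limit in photoproduction, because $k\cd\Delta=-M_\psi^2/2$ there. Forward parton distributions therefore do not normalize the twist-two amplitude even at $t=0$.

\section*{4.\ Virtual-photon diagnostic}

A virtual photon has a second scalar coupling, so the argument of Result~1 no longer applies. It remains to check that the two contributions couple differently. Let $n$ be a timelike unit vector in the $(q,k)$ plane with $n\cd\Delta=0$, so that $(n\cd q)^2=(n\cd k)^2=-\lambda/t$. Let $g_\parallel$ be the metric in this plane and $g_\perp=g-g_\parallel$. We use two channels. The pseudoscalar term contributes to neither.

\begin{description}
\item[Channel $y$.] Both polarizations equal the unit normal $y$ to the reaction plane. Then
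\[ H_y^{\mu\nu}=q^\mu k^\nu-\tfrac12(h-t)\,y^\mu y^\nu,\qquad S_y=-k\cd q . \]
\item[Channel $L$.] Both polarizations lie in the $(q,k)$ plane, so the $J/\psi$ is longitudinal in the Gottfried--Jackson frame. We multiply this amplitude by $M_\psi/Q$ and choose its sign so that
\[ H_L^{\mu\nu}=M_\psi^2\Big[g_\parallel^{\mu\nu}-\frac1\lambda\Big(q-\frac{k\cd q}{M_\psi^2}k\Big)^{\!\mu}\big(q^2k-(k\cd q)\,q\big)^\nu\Big],\qquad S_L=-M_\psi^2 . \]
\end{description}

Insert Eq.~\eqref{eq:T} in Eq.~\eqref{eq:amp} and use $\bar u\slashed\Delta u=P\cd\Delta=P\cd y=0$. Both channels take the form
\begin{gather}
 \cM_i=-\frac{2\alpha_i}{t}\,\cN\,(\cU+\rho_i\,\bar uu),\qquad
 \cU=(n\cd P)\,\bar u\Big[(A_g+B_g)\slashed n-B_g\frac{n\cd P}{M_N}\Big]u,\label{eq:Mi}\\
 \Sigma_i\equiv v_iD_g+s_i\,\kappa M_NG_S=2M_N\Big(r_iE_g-\frac{2\alpha_i}{t}\rho_i\Big).\label{eq:Sigi}
\end{gather}
The second line defines $\rho_i$. The coefficients, listed in Table~\ref{tab:coef}, follow from $2k\cd q=M_\psi^2-Q^2-t$, $2q\cd\Delta=t-h$ and $2k\cd\Delta=-t-h$. Both $\alpha_i$ are positive for $-h<t<0$.

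\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Coefficient & Channel $y$ & Channel $L$\\
\hline
$\alpha_i=-4t\;nH_in$ & $4\lambda=h^2-2t(M_\psi^2-Q^2)+t^2$ & $h^2-t(4M_\psi^2+t)$\\
$v_i=4\,\Delta H_i\Delta-t\tr H_i$ & $h^2-tM_\psi^2$ & $h^2+\frac t2(M_\psi^2+3Q^2+t)$\\
$s_i=-4S_i$ & $2(M_\psi^2-Q^2-t)$ & $4M_\psi^2$\\
$r_i=2\tr H_i$ & $2(M_\psi^2-t)$ & $3M_\psi^2+Q^2+t$\\
\hline
\end{tabular}
\caption{Tree-level coefficients in Eqs.~\eqref{eq:Mi} and \eqref{eq:Sigi}. At $t\to0$ one has $\alpha_L=\alpha_y$ and $v_L=v_y$, which reproduces the known leading-power ratio $\sigma_L/\sigma_T=Q^2/M_\psi^2$~\cite{Ryskin}. The scalar coefficients $s_i$ do not follow this ratio. At $Q^2=0$, $s_y/v_y=2/M_\psi^2$, in agreement with Eq.~\eqref{eq:Deff}.}
\label{tab:coef}
\end{table}

Let $I_i=\frac12\sum_{\rm spins}|\cM_i|^2$. Both intensities are measurable with an unpolarized beam and target. All four polarization vectors are real. The responses $T$, $L$, $TT$ and $LT$ fix the real symmetric part of the photon tensor, and the dilepton angular distribution fixes that of the $J/\psi$ density matrix~\cite{SW}.

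\medskip\noindent\textbf{Result 3 (separation).} \emph{Assume the leading-moment approximation, and fix $Q^2>0$ and $-h<t<0$. The values of $I_y$ and $I_L$ at three energies determine $\cN G_S(t)$ and $\cN D_g(t)$ up to finitely many choices. The solution is unique up to an overall sign unless one of $E_g$, $\rho_y$, $\rho_y-\rho_L$ and $\rho_y+\rho_L+E_g$ vanishes. It is given by}
\begin{equation}
 \kappa M_NG_S=\frac{v_y\Sigma_L-v_L\Sigma_y}{4\lambda\,(2h+t)},\qquad
 D_g=\frac{s_L\Sigma_y-s_y\Sigma_L}{4\lambda\,(2h+t)} .
 \label{eq:invert}
\end{equation}

\noindent\emph{Derivation.} Absorb $\cN$ into the form factors, which are real for $t<0$. The energy enters only through $\zeta=(n\cd P)^2=-t\,(q\cd P)^2/\lambda$. The spin averages of $|\bar uu|^2$, $(\bar u\slashed nu)(\bar uu)^*$ and $|\bar u\slashed nu|^2$ are $4P^2$, $4M_N\,n\cd P$ and $4\zeta+t$. With $K=A_g+B_g$,
\begin{equation}
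 \Big(\frac{t}{2\alpha_i}\Big)^2I_i=4P^2\rho_i^2+\big(tK^2+8\rho_iE_g\big)\,\zeta+\frac{4E_g^2-tK^2}{P^2}\,\zeta^2 .
\end{equation}
Three energies fix this quadratic. Its values at $\zeta=0$ and $\zeta=P^2$ are $4P^2\rho_i^2$ and $4P^2(\rho_i+E_g)^2$. Hence $(\rho_y,\rho_L,E_g)$ is fixed up to finitely many sign choices.

Mark a second solution by primes and choose its overall sign so that $\rho_y'=\rho_y$. Channel $y$ requires $E_g'=E_g$ or $E_g'=-E_g-2\rho_y$. Channel $L$ requires $(\rho_L',E_g')=\pm(\rho_L,E_g)$ or $\pm(\rho_L,-E_g-2\rho_L)$. If $E_g'=E_g$, a different solution needs $E_g=0$. If $E_g'\neq E_g$, it needs $\rho_y=0$, $\rho_y=\rho_L$ or $\rho_y+\rho_L+E_g=0$.

The right-hand side of Eq.~\eqref{eq:Sigi} now gives $\Sigma_y$ and $\Sigma_L$. The determinant of the remaining linear system factorizes,
\begin{equation}
 v_ys_L-v_Ls_y=4\lambda\,(2h+t)>0,
 \label{eq:det}
\end{equation}
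as expansion of the entries of Table~\ref{tab:coef} shows. This proves Eq.~\eqref{eq:invert}. \hfill$\square$

\medskip
The factor $\cN$ cancels in the ratios $G_S/E_g$ and $D_g/E_g$. No $t$-profile, quark form factor or trace identity has been used.

Result~3 truncates the moment expansion. The next statement does not, and it allows an arbitrary non-forward kernel. Let $\cM_T$ be the average of the amplitudes with $\epsilon=e$ over two orthogonal linear polarizations normal to the $(q,k)$ plane. Put $\alpha_T=h^2-t(M_\psi^2-3Q^2)$.

\medskip\noindent\textbf{Result 4 (cancellation of the tensor kernel).} \emph{Let $\cT^{\mu\nu}$ in Eq.~\eqref{eq:amp} be any symmetric traceless tensor, with any phase and any dependence on energy, $t$, $Q^2$ and nucleon spins. Then}
\begin{equation}
 \alpha_T\cM_L-\alpha_L\cM_T=-\cN Z\,\cG+\big(\text{terms linear in }\Delta_\mu\cT^{\mu\nu}\big),
 \label{eq:null}
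\end{equation}
\emph{where $Z=h^3+th(h+2M_\psi^2)-t^2(3M_\psi^2+Q^2)-t^3$ is positive for $-h/4\le t<0$.}

\medskip\noindent\emph{Derivation.} Averaging gives $H_T^{\mu\nu}=q^\mu k^\nu+\frac14(h-t)g_\perp^{\mu\nu}$ and $S_T=S_y$. Both $H_T$ and $H_L$ are invariant under rotations that fix $q$ and $k$. They therefore see only the invariant part of $\cT$, which has the form
\begin{equation}
 c_0\big(n^\mu n^\nu-\tfrac12g_\perp^{\mu\nu}\big)+c_1\big(\Delta^\mu\Delta^\nu-\tfrac t4g^{\mu\nu}\big)+c_2\big(n^\mu\Delta^\nu+\Delta^\mu n^\nu\big).
\end{equation}
Its contraction with $\Delta_\mu$ is $\frac34tc_1\Delta^\nu+tc_2n^\nu$, so $c_1$ and $c_2$ are fixed by the divergence of $\cT$. The first tensor gives $-\alpha_T/(4t)$ with $H_T$ and $-\alpha_L/(4t)$ with $H_L$. Hence $c_0$ cancels in Eq.~\eqref{eq:null}. The scalar term gives $-\frac12(\alpha_Ts_L-\alpha_Ls_y)\cG=-Z\cG$. Since $M_\psi^2\le h$, we have $Z\ge h^3-3|t|h^2-3t^2h\ge h^3/16$ in the stated range. \hfill$\square$

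\medskip
The range includes the threshold point $-t=M_Nh/(M_N+M_\psi)\simeq0.23\,h$. The divergence of $\cT$ vanishes on two free gluons for every moment, so it belongs to the class of operators already omitted in Eq.~\eqref{eq:amp}. For the leading moment it can be displayed. Equation~\eqref{eq:T} gives $\Delta_\mu\cT^{\mu\nu}=-\frac14\Theta_g\Delta^\nu\bar uu$, so that $c_2=0$ and $c_1=-\Theta_g\bar uu/(3t)$. Using $\alpha_Tv_L-\alpha_Lv_y=\frac32t(3h+t)[h^2-t(M_\psi^2-Q^2)]$, we find
\begin{equation}
 \alpha_T\cM_L-\alpha_L\cM_T=\cN\,\bar uu\,\Big\{Z\kappa\,G_S-(3h+t)\big[h^2-t(M_\psi^2-Q^2)\big]\Theta_g\Big\}.
 \label{eq:null2}
\end{equation}
At $t\to0$ the braces equal $h^3(\kappa G_S-3\Theta_g)$. The second term is then a relative $O(\alpha_s)$ correction. Its weight grows towards threshold, where $Z$ is smaller.

\section*{5.\ Implications}

\textbf{Real photons measure $\Sigma(t)$.} The instability of the fitted scalar coefficient in Refs.~\cite{S1,S2} does not go away with better photoproduction data. Such data can determine the modulus and relative phase of $\Sigma$, but not its division between $G_S$ and the $D$-terms. The two have the same polarization structure and the same energy dependence, so a fit that separates them does so through its assumed profiles. The transverse-traceless coupling of Ref.~\cite{S3} avoids the degeneracy by setting $d_g=0$, which does not hold for the kernel~\eqref{eq:kernel}.

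\textbf{The scalar term shifts the extracted gluon $D$-term.} The correction in Eq.~\eqref{eq:Deff} is suppressed by $M_N^2/M_\psi^2$ but carries the $1/\alpha_s$ enhancement of the anomaly, known from quarkonium transitions~\cite{VZ}. For $\beta_0=9$, $\alpha_s=0.30$ and $G_S(0)\simeq0.9M_N$, we have $\kappa\simeq9.3$ and
\begin{equation}
 D_g^{\rm eff}(0)-D_g(0)\simeq+1.5 .
\end{equation}
Lattice fits give central values of $D_g(0)$ between about $-2.2$ and $-2.6$~\cite{HPS}. If $D_g^{\rm eff}$ is used in place of $D_g$, the mean-square trace radius $6(\Theta_q+\Theta_g)'(0)/M_N$ comes out too small by $9\kappa G_S(0)/(M_NM_\psi^2)\simeq0.3\,\mathrm{fm}^2$. When the quark form factors are supplied independently, Eqs.~\eqref{eq:trace} and \eqref{eq:Deff} give the consistent relation
\begin{equation}
 G_S(t)=\frac{\Theta_q+E_g-G_\sigma-3tD_g^{\rm eff}/(4M_N)}{1-3\kappa t/(2M_\psi^2)} .
\end{equation}
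Twist-two extractions correspond to replacing the denominator by one.

\textbf{Longitudinal electroproduction supplies the missing information.} Reference~\cite{S2} noted that sensitivity to the scalar--spin-two phase requires a nonzero determinant of longitudinal and transverse matching coefficients, which it did not compute. Equation~\eqref{eq:det} evaluates the corresponding determinant for the pair that real photons cannot separate. At small $|t|$ the effective $D$-terms $\Sigma_i/v_i$ of the two channels differ by $2\kappa M_NG_S/(M_\psi^2+Q^2)$. This difference does not require $Q^2\gg M_\psi^2$. At $Q^2=M_\psi^2-t$ the $G^2$ term also drops out of the transverse channel, which provides a cross-check.

\textbf{Scope.} Result~1 and Eq.~\eqref{eq:system} assume only the expansion~\eqref{eq:ope}. They concern production data; a measurement of elastic $J/\psi N$ scattering would be separate information. Results~2--4 are exact consequences of the tree-level two-gluon vertex, and their application to QCD has three limits.

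First, factorization at twist four is not proved here. In an isotropic two-gluon state at $t\to0$, $w$ is uniform on $[-1,1]$, and the scalar moments $1+\frac13+\frac15+\cdots$ sum to an end-point divergence. Equation~\eqref{eq:null} should therefore be read order by order in the moment expansion. The value $+1.5$ is the leading-moment term and is not a controlled estimate of the whole power correction.

Second, the omitted operators include $\partial_\mu T_g^{\mu\nu}$. Restoring it would add a multiple of $\Theta_g$ to each $\Sigma_i$, without the factor $\kappa$. This leaves $s_i$ unchanged and changes $v_i$ and the determinant at relative order $t/h$. The separation is therefore stable at small $|t|/h$.

Third, radiative and relativistic corrections are not included, and the latter can be large near threshold~\cite{Rel}. We have fitted no data and have not estimated the luminosity that Result~3 would require.

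\end{document}
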